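\documentclass{article}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}

\begin{document}

\title{Deriving the exact long-range interaction between quantum dipoles
at finite temperature via a gauge transformation in imaginary time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gauge transformation with a quantized gauge function exhibits the static
interaction between dipoles, but does not tell how much of the actual force
this term accounts for. In this paper we perform the transformation in
imaginary time for $N$ confined atoms in equilibrium with the quantized field,
using neither the long wavelength approximation nor an expansion in the charge.
We prove that the exact free energy lies below that of a classical system with
static interactions only, and we bound the difference explicitly. The bound is
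independent of the binding potentials and of the ultraviolet cutoff. Per atom,
it is exponentially small in the spacing, uniformly in $N$. For two atoms at
distance $R$, the expansion of the exact free energy in $1/R$ converges to the
static free energy, and the remainder is asymptotic to a negative constant
times $R^{-2}\exp(-4\pi k_BTR/\hbar c)$. The form of the bound is thus optimal.
\end{abstract}

\section{Introduction}
In the usual treatments of the force between neutral atoms,
A: the static interaction is identified as a term in a Hamiltonian, and
B: the force itself is calculated by perturbation theory or by linear response.

Morinaga\cite{mo} obtained the static dipole term from the G\"oppert-Mayer
transformation\cite{gm} with an operator-valued gauge function, in the long
wavelength approximation and with a singular self energy. The
Power-Zienau-Woolley transformation\cite{pzw} does not need that
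approximation, and has been regularized in an arbitrary gauge\cite{cs}.
Such results are of type A. The term they exhibit depends on the picture, and
the remaining coupling to the photons contributes at the same order in $1/R$.

As for B, the theories of Lifshitz and McLachlan\cite{lm} predict that only the
zero Matsubara frequency survives at large distance when $T>0$. They describe
matter by its linear response, and nonlinear media have been treated to leading
order in the nonlinearity\cite{sk}. The range of validity of the static picture
in cavities has recently been studied in the random phase
approximation\cite{sm}. At fixed charge and $T=0$, the retarded force has been
derived rigorously for harmonic atoms in the long wavelength
approximation\cite{mi}. Closest to the present work are the path integral
studies of Buenzli, Martin and coworkers\cite{bmr,bm}. They observed that the
transverse field cancels the instantaneous dipolar tail, and obtained the
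leading term of the force between conducting plates from Mayer graphs.

In this paper we bound everything that the static interaction leaves out, for
any number of atoms, any binding potentials and any charge. The result is the
inequality (\ref{main}). For two bodies we also find the exact asymptotic form
(\ref{sharp}) of the remainder. We know of no earlier result of either kind
for nonlinear atoms.

\section{Atoms in the thermal field}
We put $\hbar=c=\epsilon_0=1$, $\beta=1/k_BT<\infty$ and
\[
 \kappa=2\pi/\beta,\qquad \omega_n=n\kappa .
\]
The $q$th atom ($q=1,\dots,N$) has a nucleus of charge $e\ne0$ fixed at
$\bm R_q$ and a spinless electron of charge $-e$ and mass $m$ at
$\bm R_q+\bm x_q$. Since a Gibbs state requires confinement, $\bm x_q$ is kept
by a Dirichlet condition in a bounded smooth domain $\Omega_q$ containing the
origin. The electrons are taken as distinguishable. This is no restriction when
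their domains are disjoint; see Appendix \ref{pauli} for the other case.
Each charge is smeared with a smooth radial function $\varphi\ge0$ of compact
support and unit integral. In the Coulomb gauge the Hamiltonian is
\begin{equation}
 H=\sum_q\left\{\frac1{2m}[\bm p_q+e\bm A_\varphi(\bm R_q+\eta\bm x_q)]^2
 +V_q(\bm x_q)\right\}+\sum_{q<q'}W_{qq'}+H_f .
\label{H}
\end{equation}
Here $\bm A_\varphi=\varphi*\bm A$, $H_f$ is the energy of the transverse
photons, and $V_q$ is any bounded continuous potential, for instance the
attraction of the smeared nucleus. $W_{qq'}$ is the Coulomb energy between
the charge densities $\rho_q$ and $\rho_{q'}$. The full theory is
\[
 \eta=1,\qquad
 \rho_q(\bm y)=e\varphi(\bm y-\bm R_q)-e\varphi(\bm y-\bm R_q-\bm x_q),
\]
and the long wavelength approximation is
\[
 \eta=0,\qquad
 \rho_q(\bm y)=-\bm d_q\cdot\nabla\varphi(\bm y-\bm R_q),\qquad
 \bm d_q=-e\bm x_q .
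\]
We treat both at once.

We divide the atoms in any way into groups $b$, called bodies. A body may be a
single atom, a molecule or a dense solid. Let $K_q$ be the closed convex hull of
$\bm R_q+\Omega_q+\mathrm{supp}\,\varphi$ and let $D_{qq'}$ be the distance
between $K_q$ and $K_{q'}$. We assume $D_{qq'}>0$ whenever $q$ and $q'$ belong
to different bodies.

Let $H_L$ and $H_{f,L}$ contain only the modes $0<|\bm k|\le L$ of a periodic
box of side $L$. The free energy $F$ is defined by
\[
 \ee^{-\beta F}=Z=\lim_{L\to\infty}
 \frac{\Tr\ee^{-\beta H_L}}{\Tr\ee^{-\beta H_{f,L}}} .
\]
We recall its path integral form\cite{fe,bmr}. Let $d\nu$ be the Wiener measure
of closed paths $\bm X_q(\tau)$, $0\le\tau\le\beta$, which stay in $\Omega_q$,
multiplied by $\exp(-\sum_q\int V_q\,d\tau)$. A path carries a charge density
$\rho_q(\tau,\bm y)$ and a current, with Fourier components
\begin{align*}
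 \rho_{q,n}(\bm y)&=\frac1\beta\int_0^\beta
   \ee^{i\omega_n\tau}\rho_q(\tau,\bm y)\,d\tau,\\
 \bm j_{q,n}(\bm y)&=-\frac e\beta\oint\ee^{i\omega_n\tau}
   \varphi(\bm y-\bm R_q-\eta\bm X_q)\circ d\bm X_q ,
\end{align*}
where $\circ$ denotes the Stratonovich integral. Both are supported in $K_q$.
Written in oscillator coordinates, $H_L$ is a Schr\"odinger operator with a
smooth vector potential. The Feynman-Kac-It\^o formula\cite{fki} and the
Gaussian integration over the oscillators give
\begin{equation}
 Z=\int d\nu\,\ee^{-S},\qquad
 S=\sum_{q<q'}\int_0^\beta W_{qq'}\,d\tau
 +\frac\beta2\sum_n\int\frac{d^3k}{(2\pi)^3}
 \frac{|\sum_q\hat{\bm j}^\perp_{q,n}(\bm k)|^2}{k^2+\omega_n^2},
\label{Z}
\end{equation}
where $\hat{\bm j}^\perp$ is the transverse part of the spatial Fourier
transform. At finite $L$ the action $S_L$ has a Riemann sum in place of the
$\bm k$ integral.

The limit $L\to\infty$ rests on an elementary estimate. There are constants
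$c_1,c_2>0$, depending on the system, such that
\begin{equation}
 \int d\nu\,\exp\left(c_1\Big|\oint\bm u(\tau,\bm X_q)\circ d\bm X_q\Big|^2\right)
 \le c_2
 \quad\mbox{if}\quad|\bm u|+|\nabla\cdot\bm u|\le1 .
\label{tail}
\end{equation}
Indeed each half of the path, the second one run backwards, has a bounded
density with respect to Brownian motion. For Brownian motion the integral is a
martingale of bounded quadratic variation plus a bounded term.
It follows that $|\hat{\bm j}^\perp_{q,n}(\bm k)|^2$ is continuous in $L^1(\nu)$
for $\bm k\neq\bm0$, with norm at most
$\mathrm{const}\,(1+k^2)|\hat\varphi(\bm k)|^2$ uniformly in $n$.
Since $\sum_n(k^2+\omega_n^2)^{-1}\le\mathrm{const}\,(k^{-2}+k^{-1})$,
we have $S_L\to S$ in $L^1(\nu)$. As $S_L$ is bounded below uniformly in $L$,
(\ref{Z}) follows.

We write $\langle\cdot\rangle$ for the average with the probability measure
$\ee^{-S}d\nu/Z$. The action and the free energy of the body $b$ alone with the
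field are $S_b$ and $F_b$. The normalized average with the weight
$\exp(-\sum_bS_b)\,d\nu$ is $\langle\cdot\rangle_0$. Under it the bodies are
independent, and the distribution of each does not depend on where it is placed.

\section{Transformation in imaginary time}
The weight in (\ref{Z}) comes from averaging the phase
$\exp[i\int(\rho\phi+\bm j\cdot\bm A)]$ over fluctuating potentials, with $\phi$
producing the Coulomb term. A gauge function $\chi$ must now be periodic in
$\tau$. Choosing $\partial_\tau\chi=\bar\phi-\phi$, where the bar denotes the
time average, we remove all of $\phi$ except $\bar\phi$, which no periodic
$\chi$ can change. This is the static gauge of thermal field
theory\cite{dr}. Like the gauge function of \cite{mo}, $\chi$ is itself a
fluctuating field.

We carry out the transformation directly on the action. The chain rule for
Stratonovich integrals gives the continuity equation
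$\nabla\cdot\bm j_{q,n}=i\omega_n\rho_{q,n}$. For $n\ne0$ we can therefore
introduce a polarization $\bm P_{q,n}$ by
\[
 \bm j_{q,n}=-i\omega_n\bm P_{q,n},\qquad
 \rho_{q,n}=-\nabla\cdot\bm P_{q,n}.
\]
For $\eta=0$ this is the Fourier component of
$\bm d_q\,\varphi(\bm y-\bm R_q)$, and trading $\bm j$ for $\bm P$ is the
G\"oppert-Mayer transformation. By the Parseval identity, the part of $S$ which
couples $q$ to $q'$ is $\sum_nI_{qq',n}$ with
\[
 I_{qq',n}=\beta\int\frac{d^3k}{(2\pi)^3}\left\{
 \frac{\hat\rho_{q,n}^*\hat\rho_{q',n}}{k^2}
 +\frac{\hat{\bm j}^{\perp*}_{q,n}\cdot\hat{\bm j}^\perp_{q',n}}
 {k^2+\omega_n^2}\right\},\qquad I_{qq',-n}=I_{qq',n}^* .
\]
For $n\ne0$ the kernel between the two polarizations is
\[
 \frac{\bm k\bm k}{k^2}+\frac{\omega_n^2}{k^2+\omega_n^2}
 \left(1-\frac{\bm k\bm k}{k^2}\right)
 =\frac{\omega_n^2+\bm k\bm k}{k^2+\omega_n^2},
\]
in which the singularity at $\bm k=\bm0$ has cancelled. For atoms of
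different bodies and $n\ge1$ we thus have
\begin{equation}
 I_{qq',n}=\frac\beta{\omega_n^2}\iint
 \bm j_{q,n}^*(\bm y)\cdot G_{\omega_n}(\bm y-\bm y')\,\bm j_{q',n}(\bm y')
 \,d^3y\,d^3y',
\label{I}
\end{equation}
\begin{equation}
 G_\omega(\bm r)=(\omega^2-\nabla\nabla)\frac{\ee^{-\omega r}}{4\pi r}
 =\frac{\ee^{-\omega r}}{4\pi r^3}
 \left\{\omega^2r^2(1-\hat{\bm r}\hat{\bm r})
 +(1+\omega r)(1-3\hat{\bm r}\hat{\bm r})\right\}.
\label{G}
\end{equation}
For $n=0$ the current is divergence free. Let
$\bar\rho_b=\sum_{q\in b}\rho_{q,0}$ and $\bar{\bm j}_b=\sum_{q\in b}\bm j_{q,0}$.
The $n=0$ terms between different bodies add up to $\beta U$, where
\begin{equation}
 U=\sum_{b<b'}\iint
 \frac{\bar\rho_b(\bm y)\bar\rho_{b'}(\bm y')
 +\bar{\bm j}_b(\bm y)\cdot\bar{\bm j}_{b'}(\bm y')}{4\pi|\bm y-\bm y'|}
 \,d^3y\,d^3y'.
\label{U}
\end{equation}
These are the laws of Coulomb and Amp\`ere, the real-time current being
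$i\bar{\bm j}$. Collecting the terms,
\begin{equation}
 S=\sum_bS_b+\beta U+S_*,\qquad S_*=\frac12\sum_bS^b_*,\qquad
 S^b_*=2\Re\sum_{n\ge1}\sum_{q\in b}\sum_{q'\notin b}I_{qq',n}.
\label{split}
\end{equation}

We define the static free energy by dropping $S_*$:
\begin{equation}
 F_{st}=\sum_bF_b-k_BT\ln\langle\ee^{-\beta U}\rangle_0 .
\label{Fst}
\end{equation}
This is a problem of classical statistical mechanics for the variables
$(\bar\rho_b,\bar{\bm j}_b)$, the analogues of the path centroid of
\cite{fk}. Their a priori distribution is fixed by the nonlinear static response
of the isolated body. Indeed, static external potentials multiply its partition
function by
\begin{equation}
 \left\langle\exp\left(-\beta\int\bar\rho_b\,\phi_{ext}
 +i\beta\int\bar{\bm j}_b\cdot\bm A_{ext}\right)\right\rangle_0 .
\label{ext}
\end{equation}
All self energies are contained in $F_b$ and in this distribution.
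For $\eta=0$ we have $\bar{\bm j}_b=\bm0$. By Newton's theorem $U$ is then
exactly the sum, over pairs in different bodies, of
$\epsilon_{dip}(\bm R_q-\bm R_{q'},\bar{\bm d}_q,\bar{\bm d}_{q'})$, where
\[
 \epsilon_{dip}(\bm R,\bm d,\bm d')
 =\frac{\bm d\cdot\bm d'-3(\bm d\cdot\hat{\bm R})(\bm d'\cdot\hat{\bm R})}
 {4\pi R^3}
\]
is the interaction found in \cite{mo}.

\section{Bound on the non-static interaction}
Shift the time origin of all paths of the body $b$ by $\theta_b$. This
preserves $d\nu$, every $S_{b'}$ and $U$, and it multiplies $\bm j_{q,n}$,
$q\in b$, by $\ee^{-i\omega_n\theta_b}$. The static system thus has one such
symmetry for each body, and only $S_*$ breaks them. The quantity
\[
 M_b=2\sum_{n\ge1}\sum_{q\in b}\sum_{q'\notin b}|I_{qq',n}|
\]
is invariant under all shifts and satisfies $|S^b_*|\le M_b$. It is shown below
to have finite moments.

Each term of $S_*$ averages to zero over independent uniform shifts.
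By Jensen's inequality the average of $\ee^{-S_*}$ over the shifts is at least
$1$, so that
$\langle\ee^{-\beta U-S_*}\rangle_0\ge\langle\ee^{-\beta U}\rangle_0$.
Applying Jensen's inequality also to
$\ee^{-\beta(F_{st}-F)}=\langle\ee^{S_*}\rangle$, we get
\begin{equation}
 0\le\beta(F_{st}-F)\le-\langle S_*\rangle=-\frac12\sum_b\langle S^b_*\rangle .
\label{jensen}
\end{equation}

Obviously $-\langle S^b_*\rangle\le\langle M_b\rangle$. The symmetry gives a
second bound. Let $s(\theta)$ be the value of $S^b_*$ after shifting only the
body $b$, and put
\[
 g(\lambda)=\ln\int_0^\beta\ee^{-\lambda s(\theta)}\frac{d\theta}\beta .
\]
Then $g'(0)=0$, and $g''\le M_b^2$ because $g''$ is a variance of $s$.
Hence $g'(1)\le M_b^2$, that is,
\[
 -\int_0^\beta s(\theta)\,\ee^{-s(\theta)}d\theta
 \le M_b^2\int_0^\beta\ee^{-s(\theta)}d\theta .
\]
Multiply by $\ee^{-(S-S^b_*)}d\nu$, which is invariant under this shift, and
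integrate. The result is $-\langle S^b_*\rangle\le\langle M_b^2\rangle$, and so
\begin{equation}
 -\langle S^b_*\rangle\le\min\{\langle M_b\rangle,\langle M_b^2\rangle\}.
\label{ward}
\end{equation}

The moments in (\ref{ward}) refer to the fully interacting system, for which
(\ref{tail}) gives no control uniform in $N$. We use instead the following
inequality, proved in Appendix \ref{gauss}. For a real smooth field
$\bm f(\tau,\bm x)$ with $|\bm f|\le f_0$ on $[0,\beta]\times\Omega_q$,
\begin{equation}
 \left\langle\exp\oint\bm f(\tau,\bm X_q)\circ d\bm X_q\right\rangle
 \le\exp\frac{\beta f_0^2}{2m}.
\label{gd}
\end{equation}
Let $\bm u$ be complex with $|\bm u|\le1$, and let
$\xi=\oint\bm u\circ d\bm X_q$. Apply (\ref{gd}) to $\bm f=\Re(\zeta^*\bm u)$,
and average over a complex Gaussian $\zeta$ whose real and imaginary parts have
variance $m/2\beta$. This gives
\[
 \langle\exp(m|\xi|^2/4\beta)\rangle\le2 .
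\]
We measure random variables with the Orlicz norm
\[
 \|Y\|=\inf\{t>0:\ \langle\ee^{|Y|/t}\rangle\le2\}.
\]
Since $\ee^x-1\ge\max(x,x^2)$ for $x\ge0$, it satisfies
$\langle|Y|\rangle\le\|Y\|$ and $\langle|Y|^2\rangle\le\|Y\|^2$.
For two integrals $\xi,\xi'$ of the above kind, the inequality
$2|\xi\xi'|\le|\xi|^2+|\xi'|^2$ and the Schwarz inequality yield
\begin{equation}
 \|\xi\xi'\|\le4\beta/m .
\label{xixi}
\end{equation}

Now we write (\ref{I}) as a superposition of such products. Put $D=D_{qq'}$ and
$\omega=\omega_n$. By convexity we can choose coordinates in which $K_q$ lies in
$y_z\ge D$ and $K_{q'}$ in $y_z\le0$. For $r_z>0$ Weyl's representation reads
\[
 \frac{\ee^{-\omega r}}{4\pi r}=\int\frac{d^2k}{(2\pi)^2}
 \frac{\ee^{i\bm k\cdot\bm r-\gamma r_z}}{2\gamma},\qquad
 \gamma=\sqrt{k^2+\omega^2},\qquad \bm k\perp\hat{\bm z}.
\]
Under the integral $\nabla$ becomes $i\bm k-\gamma\hat{\bm z}$, and
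$\omega^2-\nabla\nabla$ becomes $\bm v_1\bm v_1+\bm v_2\bm v_2$ with
\[
 \bm v_1=\omega\,\hat{\bm z}\times\frac{\bm k}k,\qquad
 \bm v_2=\gamma\frac{\bm k}k+ik\hat{\bm z},\qquad
 |\bm v_1|^2+|\bm v_2|^2=2\gamma^2 .
\]
For $\bm r=\bm y-\bm y'$ the exponential is $\ee^{-\gamma D}$ times the product of
\[
 \ee^{i\bm k\cdot\bm y-\gamma(y_z-D)}\qquad\mbox{and}\qquad
 \ee^{-i\bm k\cdot\bm y'+\gamma y'_z}.
\]
These have modulus at most $1$ on $K_q$ and $K_{q'}$ respectively, and smearing
with $\varphi$ keeps this bound at the positions of the electrons.
Hence the integral of each factor against $\bm v_i\cdot\bm j$ has the form
$(e/\beta)|\bm v_i|\,\xi$. By (\ref{xixi}) and the triangle inequality,
\[
 \|I_{qq',n}\|\le\frac\beta{\omega^2}\,\frac{e^2}{\beta^2}\,\frac{4\beta}m
 \int\frac{d^2k}{(2\pi)^2}\,\gamma\,\ee^{-\gamma D}
 =8r_e\frac{h(\omega D)}{\omega^2D^3},
\]
where
\[
 r_e=\frac{e^2}{4\pi m},\qquad h(x)=(2+2x+x^2)\,\ee^{-x}.
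\]
The function $h$ is decreasing and $\sum_{n\ge1}n^{-2}=\pi^2/6$. Therefore
$\|M_b\|\le t_b$ with
\begin{equation}
 t_b=\frac{8\pi^2}3\,\frac{r_e}{\kappa^2}
 \sum_{q\in b}\sum_{q'\notin b}\frac{h(\kappa D_{qq'})}{D_{qq'}^3}.
\label{t}
\end{equation}
Combining this with (\ref{jensen}) and (\ref{ward}), we arrive at our main
result:
\begin{equation}
 0\le F_{st}-F\le\frac{k_BT}2\sum_b\min\{t_b,\,t_b^2\}.
\label{main}
\end{equation}

The inequality holds for every $N$, $e$, $T>0$, $V_q$ and $\varphi$, and for
every arrangement of separated bodies. Its right-hand side contains only the
temperature, the gaps $D_{qq'}$ and the classical radius $r_e$ formed with the
mass in (\ref{H}). In particular it stays finite as $\varphi$ shrinks to a point.

For example, take atoms of fixed size on any subset of a cubic lattice of large
spacing $a$, each being a body. Then $t_b=O(\ee^{-\kappa a}/a)$, so the static
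interaction gives the free energy per atom up to $O(\ee^{-2\kappa a}/a^2)$,
uniformly in the size and shape of the sample. For two parallel slabs of such
atoms, with bounded density and a gap $D$, the linear alternative in
(\ref{main}) gives an error per unit area $O(\ee^{-\kappa D})$, uniformly in
the area and the thickness.

\section{Two bodies at a large distance}
\label{two}
Take two bodies whose sets $K_q$ lie in the ball $|\bm y|\le a$, and displace
the first by $R\hat{\bm z}$. We refer the densities to the undisplaced
positions, and write $\rho_{b,n}$, $\bm j_{b,n}$ and $I_n$ for the sums over the
atoms. In this section constants may depend on the bodies and on $\beta$, and
$\|\cdot\|$ is formed with $\langle\cdot\rangle_0$. Let
\[
 \mathcal N_{b,n}=\int(|\rho_{b,n}|+|\bm j_{b,n}|)\,d^3y .
\]
The weight $\ee^{-S_b}$ is bounded. Applying (\ref{tail}) at each $\bm y$ and
using convexity, we see that $\mathcal N_{b,n}$ has Gaussian tails uniformly in
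$n$. Thus
\begin{equation}
 \|\mathcal N_{1,n}\mathcal N_{2,n}\|\le\mathrm{const}.
\label{NN}
\end{equation}

First consider $F_{st}$. Expand $|R\hat{\bm z}+\bm y-\bm y'|^{-1}$ in Legendre
polynomials. The terms $l=0,1$ drop out of (\ref{U}) because
$\int\bar\rho_b=0$ and $\int\bar{\bm j}_b=\bm0$, leaving
\[
 U=\sum_{l\ge2}\frac{U_l}{R^{l+1}},\qquad
 |U_l|\le\frac{(2a)^l}{4\pi}\,\mathcal N_{1,0}\mathcal N_{2,0}.
\]
By (\ref{NN}), $\langle\ee^{-\beta U}\rangle_0$ is holomorphic in $1/R$ near
$0$, where it equals $1$. Hence $F_{st}$ is a convergent power series in $1/R$
for large $R$, and $\|U\|=O(R^{-3})$.

Next consider the remainder, and put $\varepsilon=\ee^{-\kappa R}/R$.
From (\ref{I}), (\ref{G}) and (\ref{NN}), for large $R$ and all $n\ge1$,
\[
 \|I_n\|\le\mathrm{const}\,\ee^{-\omega_n(R-2a)}/R .
\]
Thus $\|S_*\|=O(\varepsilon)$. Averaging over the shift of one body turns $S_*$
into $0$ and $\frac12S_*^2$ into $\sum_{n\ge1}|I_n|^2$. Using
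$|\ee^{-s}-1+s-\frac12s^2|\le|s|^3\ee^{|s|}$ and H\"older's inequality,
\begin{align*}
 \ee^{\beta(F_{st}-F)}-1
 &=\frac{\langle\ee^{-\beta U}\sum_{n\ge1}|I_n|^2\rangle_0}
 {\langle\ee^{-\beta U}\rangle_0}+O(\varepsilon^3)\\
 &=\langle|I_1|^2\rangle_0+O(\varepsilon^2R^{-3}).
\end{align*}
Uniformly for $|\bm r|\le2a$, (\ref{G}) gives
\[
 G_\kappa(R\hat{\bm z}+\bm r)=\frac{\kappa^2\varepsilon}{4\pi}
 \left\{\ee^{-\kappa r_z}(1-\hat{\bm z}\hat{\bm z})+O(R^{-1})\right\}.
\]
Therefore $I_1=(\beta\varepsilon/4\pi)\,\bm a_1^*\cdot\bm a_2$ up to a term of
norm $O(\varepsilon/R)$, where
\[
 \bm a_b=(1-\hat{\bm z}\hat{\bm z})\int\ee^{\mp\kappa y_z}\,
 \bm j_{b,1}(\bm y)\,d^3y
\]
with the upper sign for $b=1$. Define the $2\times2$ matrices
$Q_b=\beta\langle\bm a_b\bm a_b^\dagger\rangle_0$. Since the bodies are
independent under $\langle\cdot\rangle_0$, we obtain
\begin{equation}
 F=F_{st}-k_BT\,\frac{\ee^{-2\kappa R}}{(4\pi R)^2}
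 \left\{\Tr Q_1Q_2+O(R^{-1})\right\}.
\label{sharp}
\end{equation}

The coefficient is strictly positive. To see this, take a complex vector
$\bm w\neq\bm0$ transverse to $\hat{\bm z}$. Then $\bm w\cdot\bm a_b$ is a
nonzero multiple of
\[
 \sum_{q\in b}\oint\ee^{i\kappa\tau}g_q(X_{q,z}(\tau))\,\bm w\cdot d\bm X_q
\]
with positive functions $g_q$. Under the unrestricted Wiener measure of closed
paths, fix the starting points and the $z$ components of the paths. The sum is
then Gaussian, and its variance is nonzero because the integrands are not
constant in $\tau$. So it vanishes with probability zero, and the same is true
under $\langle\cdot\rangle_0$ by absolute continuity. Hence $Q_1$ and $Q_2$ are
positive definite and $\Tr Q_1Q_2>0$.

We see from (\ref{sharp}) that $F$ has an asymptotic series in $1/R$, that this
series converges, and that its sum is $F_{st}$. This characterizes $F_{st}$
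without reference to any gauge. Moreover $t_b^2$ is of exact order
$\ee^{-2\kappa R}/R^2$. For any two bodies, the upper bound in (\ref{main}) is
therefore attained as $R\to\infty$ up to a factor independent of $R$.

The first terms of the series follow from
\[
 F=F_1+F_2+\langle U\rangle_0
 -\frac\beta2\left(\langle U^2\rangle_0-\langle U\rangle_0^2\right)+O(R^{-9})
\]
and from the multipole expansion
\[
 U_2/R^3=\epsilon_{dip}(R\hat{\bm z},\bar{\bm d}_1,\bar{\bm d}_2)
 -\epsilon_{dip}(R\hat{\bm z},\bar{\bm\mu}_1,\bar{\bm\mu}_2),
\]
where $\bar{\bm d}_b=\int\bm y\,\bar\rho_b$ and
$\bar{\bm\mu}_b=\frac12\int\bm y\times\bar{\bm j}_b$.
Reversing the direction of the paths of one body preserves
$\langle\cdot\rangle_0$ and $\bar\rho_b$ and changes the sign of
$\bar{\bm j}_b$. Thus $\langle U\rangle_0$ is the Coulomb energy of the two mean
charge densities, and
\begin{equation}
 F-F_1-F_2=\epsilon_{dip}\left(R\hat{\bm z},
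 \langle\bar{\bm d}_1\rangle_0,\langle\bar{\bm d}_2\rangle_0\right)+O(R^{-4}).
\label{polar}
\end{equation}
The dipoles here are the exact thermal dipole moments of the isolated bodies,
dressed by the field.

If each body is invariant under $O(3)$, then $\langle U\rangle_0=0$.
Inverting both bodies changes $U_l$ to $(-1)^lU_l$, so
$\langle U_2U_3\rangle_0=0$. The mixed electric and magnetic term of
$\langle U_2^2\rangle_0$ vanishes by path reversal. Since
$\Tr(1-3\hat{\bm z}\hat{\bm z})^2=6$,
\begin{equation}
 F-F_1-F_2=-3k_BT\,
 \frac{\alpha^E_1\alpha^E_2+\alpha^M_1\alpha^M_2}{(4\pi)^2R^6}+O(R^{-8}).
\label{vdw}
\end{equation}
By (\ref{ext}), $\alpha^E_b=\beta\langle\bar d_{b,z}^{\,2}\rangle_0$ and
$\alpha^M_b=-\beta\langle\bar\mu_{b,z}^2\rangle_0$ are the exact isothermal
electric and magnetic polarizabilities. The form of (\ref{vdw}) is known from
linear response\cite{lm}; here it holds to all orders in the charge.

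\section{Conclusion and discussion}
By performing the gauge transformation in imaginary time, the static
interaction has been isolated as the part of the coupling which no periodic
gauge function can remove. At any $T>0$ it accounts for the free energy up to
the remainder (\ref{main}). This remainder never raises the free energy, and it
is invisible at every order in $1/R$. Its exponent is $2\kappa$ rather than
$\kappa$ because the exchange of a single non-static photon averages to zero
under the time shift of one body. Neutrality was needed only in
Section \ref{two}, so (\ref{main}) also holds for ions ($\eta=1$ with arbitrary
nuclear charges), for which $U$ contains the Coulomb potential.

The exponential decay sets in beyond $\kappa^{-1}=\hbar c/2\pi k_BT$, about
$1.2\,\mu$m at room temperature, and the bound gives no information at $T=0$.
The numerical constant in (\ref{t}) is not optimal. For infinite slabs we obtain
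$\ee^{-\kappa D}$, whereas the Lifshitz theory suggests $\ee^{-2\kappa D}$.
The coupling of spins to the magnetic field has been left out.

\appendix
\section{Gaussian bound on the current}
\label{gauss}
In this appendix we prove (\ref{gd}). It is a Gaussian domination estimate in the
spirit of \cite{dls}, and we obtain it from an imaginary vector potential as in
\cite{ct}. It suffices to treat finite $L$ and a field $\bm f$ which equals
$\bm f_l(\bm x)$ in the $l$th of $J$ time intervals of length $\delta=\beta/J$.
The general case follows by Fatou's lemma, since $S_L$ and the stochastic
integrals converge in $\nu$-measure and the partition functions converge.

We need a fact about operators. Let $H'$ be self-adjoint with eigenvalues
$E_1\le E_2\le\cdots$ and $\Tr\ee^{-\beta H'}<\infty$. Let $B_1,\dots,B_J$ be
m-sectorial operators with $\Re B_l\ge H'$ in the sense of forms. Then
\begin{equation}
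 \Tr\left|\ee^{-\delta B_J}\cdots\ee^{-\delta B_1}\right|\le\Tr\ee^{-\beta H'}.
\label{tr}
\end{equation}
To prove it, evolve any $r$ vectors by $\ee^{-tB_l}$ and let $\Delta(t)$ be their
Gram determinant. For $t>0$, as long as $\Delta\neq0$,
\[
 \frac{d\Delta}{dt}=-2\Delta\sum_{i=1}^r\Re(\psi_i,B_l\psi_i)
 \le-2\Delta\sum_{i=1}^rE_i ,
\]
where the $\psi_i$ are an orthonormal basis of the span of the evolved vectors
and we used the min-max principle. The product of the $r$ largest singular
values of an operator is the largest factor by which it multiplies
$\Delta^{1/2}$. The singular values $s_i$ of the product in (\ref{tr})
therefore obey
\[
 s_1\cdots s_r\le\ee^{-\beta E_1}\cdots\ee^{-\beta E_r}\qquad\mbox{for all }r .
\]
Inequalities for all partial products of two decreasing sequences imply the
same inequalities for the partial sums (\cite{bh}, Chapter II). This gives
(\ref{tr}).

Now let $B_l(z)$ be $H_L$ with $\bm p_q$ replaced by
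$\bm p_q-z\bm f_l(\bm x_q)$. For real $z$ the Feynman-Kac-It\^o formula gives
\begin{equation}
 \frac{\Tr\left(\ee^{-\delta B_J(z)}\cdots\ee^{-\delta B_1(z)}\right)}
 {\Tr\ee^{-\beta H_L}}
 =\left\langle\exp\left(iz\oint\bm f\circ d\bm X_q\right)\right\rangle_L ,
\label{cf}
\end{equation}
where the average is taken with $\ee^{-S_L}d\nu$. The right-hand side is entire
in $z$ by (\ref{tail}). On the left, the terms containing $z$ are infinitesimally
form bounded with respect to $H_L$. So $B_l(z)$ is an entire family of type (B),
and $\ee^{-\delta B_l(z)}$ is holomorphic in operator norm (\cite{ka},
Chapters VII and IX). Locally uniformly in $z$ we have
$\Re B_l(z)\ge\frac12H_L-\mathrm{const}$. By (\ref{tr}) the product is then
locally bounded in trace norm, and its trace is entire by Vitali's theorem.

Hence (\ref{cf}) holds at $z=-i$. There the term linear in $\bm f_l$ is
antihermitian, and
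\[
 \Re B_l(-i)=H_L-\frac{|\bm f_l|^2}{2m}\ge H_L-\frac{f_0^2}{2m}.
\]
Using (\ref{tr}) with $H'=H_L-f_0^2/2m$, we obtain (\ref{gd}).

\section{Pauli principle}
\label{pauli}
In this appendix we extend Section \ref{two} to atoms and molecules with several
identical electrons. Take $\eta=1$. Let all electrons of a body share one
domain, and let the total potential be symmetric in them. Several $\bm R_q$ may
coincide to form one nucleus. Each electron has two spin states, and the trace
is restricted to states antisymmetric within each body.

In (\ref{Z}) the closed paths of a body with $N_b$ electrons are then replaced
by paths whose end points are a permutation $\sigma$ of their starting points.
We sum over $\sigma$ with the weight
$\mathrm{sgn}(\sigma)\,2^{\#\mathrm{cycles}}/N_b!$. For each $\sigma$ the paths
join into closed loops, which has the following consequences.
\begin{itemize}
\item The total charge density of the body is periodic in $\tau$. It obeys the
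continuity equation with the total current, and $\int\bar{\bm j}_b=\bm0$.
So (\ref{I})--(\ref{split}) hold for the total densities.
\item A common time shift along the loops preserves the measure. Path reversal
replaces $\sigma$ by $\sigma^{-1}$, which has the same weight.
\item The proof of (\ref{tail}) is unchanged.
\end{itemize}
Moreover $\ee^{-\beta F_b}>0$. This follows from the Gibbs variational principle,
applied to the product of a fixed antisymmetric state and the free thermal
field, because the thermal mean of $\bm A_\varphi^2$ is bounded uniformly in $L$.

Thus $\langle\cdot\rangle_0$ is a normalized signed product measure of finite
total variation. It has the symmetries used in Section \ref{two}, and (\ref{NN})
holds for its normalized absolute value. Estimating every error term with that
absolute value, we obtain again the convergence of the series for $F_{st}$
together with (\ref{sharp}), (\ref{polar}) and (\ref{vdw}). The positivity of
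$\Tr Q_1Q_2$ and the inequality (\ref{main}) used the positivity of the measure,
and we do not claim them in this case.

\begin{thebibliography}{99}
\bibitem{mo} Morinaga, M.: Deriving the static interaction between electric
dipoles via the quantum gauge transformation, arXiv preprint (2013)
\bibitem{gm} G\"oppert-Mayer, M., Ann. Phys., 401, 273 (1931)
\bibitem{pzw} Power, E. A., Zienau, S., Phil. Trans. R. Soc. A, 251, 427 (1959);
Woolley, R. G., Proc. R. Soc. A, 321, 557 (1971)
\bibitem{cs} Chivers-White, A., Stokes, A., arXiv:2606.08704 (2026)
\bibitem{lm} Lifshitz, E. M., Sov. Phys. JETP, 2, 73 (1956);
McLachlan, A. D., Proc. R. Soc. A, 274, 80 (1963)
\bibitem{sk} Soo, H., Kr\"uger, M., arXiv:1710.04605 (2017)
\bibitem{sm} S\'anchez Mart\'{\i}nez, C. J., Lindel, F., Garc\'{\i}a-Vidal, F. J.,
Feist, J., arXiv:2612.10077 (2026)
\bibitem{mi} Miyao, T., SIGMA, 16, 036 (2020)
\bibitem{bmr} El Boustani, S., Buenzli, P. R., Martin, Ph. A.,
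arXiv:cond-mat/0511537 (2005); Buenzli, P. R., Martin, Ph. A., Ryser, M. D.,
arXiv:quant-ph/0701192 (2007)
\bibitem{bm} Buenzli, P. R., Martin, Ph. A., Phys. Rev. E, 77, 011114 (2008)
\bibitem{fe} Feynman, R. P., Phys. Rev., 80, 440 (1950);
Spohn, H.: Dynamics of Charged Particles and Their Radiation Field,
Cambridge University Press (2004)
\bibitem{fki} Simon, B.: Functional Integration and Quantum Physics,
Academic Press (1979); Broderix, K., Hundertmark, D., Leschke, H.,
Rev. Math. Phys., 12, 181 (2000)
\bibitem{dr} Appelquist, T., Pisarski, R. D., Phys. Rev. D, 23, 2305 (1981);
Nadkarni, S., Phys. Rev. D, 27, 917 (1983)
\bibitem{fk} Feynman, R. P., Kleinert, H., Phys. Rev. A, 34, 5080 (1986)
\bibitem{dls} Dyson, F. J., Lieb, E. H., Simon, B., J. Stat. Phys., 18, 335 (1978)
\bibitem{ct} Combes, J. M., Thomas, L., Commun. Math. Phys., 34, 251 (1973)
\bibitem{bh} Bhatia, R.: Matrix Analysis, Springer (1997)
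\bibitem{ka} Kato, T.: Perturbation Theory for Linear Operators,
Springer (1976)
\end{thebibliography}
\end{document}
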